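\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\a{\alpha}
\def\s{\sigma}
\def\f{\varphi}
\def\k{\kappa}
\def\S{\mathbf{S}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\Sym{\mathrm{Sym}}
\def\Im{\mathrm{Im}\,}
\def\Re{\mathrm{Re}\,}


\begin{document}

\title{All L-space homology spheres with a positive Heegaard diagram of genus two are spherical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Heegaard Floer Poincar\'e conjecture of Ozsv\'ath and
Szab\'o for the manifolds with a positive Heegaard diagram of genus
two: an L-space homology sphere of this kind is $\S^3$ or the
Poincar\'e sphere. It is enough that one meridian on each side of a
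genus two splitting meet coherently. The proof combines a normal form
for arcs on the twice punctured torus with the Abel--Jacobi map, which
confines the holomorphic disks of the diagram to a plane. The result
applies, in particular, to all integral surgeries on $(1,1)$-knots in
lens spaces.\\
\\ {\it Mathematics Subject Classification 2020:} Primary 57K31, 57R58;
Secondary 57K30.\\
{\it Keywords:} L-spaces, homology spheres, positive Heegaard diagrams,
$(1,1)$-knots, translation surfaces.
\end{abstract}

\section{Introduction}

An integral homology sphere $Y$ is an {\it L-space\/} if its Heegaard
Floer homology $\widehat{HF}(Y)$ has rank one. Ozsv\'ath and Szab\'o
conjectured that the only irreducible examples are $\S^3$ and the
Poincar\'e sphere, with either orientation \cite{OS3}. This is known
for Seifert manifolds \cite{E1}, for toroidal manifolds \cite{E2,HRW}
and for surgeries on knots in $\S^3$ \cite{Gh}. The hyperbolic case is
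open, already in Heegaard genus two. Work in this genus has
concentrated on homology spheres obtained by surgery on knots in lens
spaces. Rasmussen conjectured a list of the simple knots with an
integral L-space homology sphere surgery, and checked it by computer
for lens spaces of order up to $100{,}000$ \cite{R}. Greene \cite{Gr}
and Caudell \cite{Ca} treated the case in which the homology sphere is
assumed to be $\S^3$ or the Poincar\'e sphere, and Baker \cite{Ba}
treated Hedden's almost-simple knots.

Here we prove the conjecture for every homology sphere with a genus two
diagram which is {\it positive\/} in the sense of Hempel \cite{H2},
that is, whose intersections all have the same sign. No lens space
surgery, or other L-space surgery, is assumed to exist. The class
contains all homology sphere fillings of the manifolds obtained by
attaching a 2-handle to a genus two handlebody along a positive curve.
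We do not settle the conjecture for genus two splittings which have no
positive diagram.

Our application to $(1,1)$-knots uses the normal form of Cattabriga and
Mulazzani \cite{CM}.
They show that a diagram on the twice punctured torus reduces to a few
classes of parallel arcs, and then lift this normal form to coverings.
For the main theorem, we cut a genus two surface along one meridian,
obtain a similar normal form, and lift it to the universal abelian covering. This
produces a polygonal path in the plane, which obstructs $Y$ from being
an L-space. The reductions in Section 2 are in the spirit of the wave
moves of \cite{HOT}, and the slopes $u,v$ defined there are those of
Berge's horizontal and vertical waves \cite{Be}.

See \cite{OS1} for Heegaard Floer homology, which we take with
coefficients in $\Z_2$, and \cite{FM} for curves on surfaces and the
hyperelliptic involution.

\section{Positive diagrams and their normal form}

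Let $Y=H\cup_\Sigma H'$ be a genus two Heegaard splitting of an
integral homology sphere. A {\it meridian\/} of a handlebody is a
non-separating simple closed curve of $\Sigma$ which bounds a disk in
it. Two curves are {\it coherent\/} if they meet and all their
intersections have the same sign.

Given a non-separating curve $R\subset\Sigma$, cut $\Sigma$ along $R$
and collapse the two boundary circles to points $R^+$ and $R^-$. The
result is a torus $\Sigma_R$. A curve coherent with $R$ becomes a
family of arcs from $R^+$ to $R^-$.

\begin{proposition}\label{normal}
Let $\mathcal E$ be a finite family of arcs from $R^+$ to $R^-$ in
$\Sigma_R$, with disjoint interiors.
\begin{itemize}
\item[\textup{(1)}] We can identify $\Sigma_R$ with $\R^2/\Z^2$, and
$R^+$ with $0$, so that each arc is parallel to one of the four
segments from $0$ to $(\pm u\pm v)/2$, where $u,v$ is the standard
basis.
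\item[\textup{(2)}] Every slope $iu+jv$ is represented by two simple
closed curves in $\Sigma_R-R^\pm$, each crossing $\mathcal E$ always
with the same sign, which together cross each arc $|i|+|j|$ times.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Keep one arc from each parallel class, and extend these to a
maximal family of disjoint, pairwise non-parallel arcs from $R^+$ to
$R^-$. By maximality, the complementary regions are disks with fewer
than six sides. Their corners alternate between $R^+$ and $R^-$, so
they are quadrilaterals. By the Euler characteristic there are four
arcs and two regions. Making the regions Euclidean squares gives a flat
torus, covered by the square grid with its vertices coloured
alternately. This is the required identification.

(2) Each two cyclically consecutive segments are crossed once,
counterclockwise about $R^+$, by a straight closed curve which misses
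the other two. These four oriented curves have classes $\pm u,\pm v$.
The oriented resolution of $|i|$ and $|j|$ parallel copies of suitable
ones is a simple closed curve of class $iu+jv$. The other two give the
class $-iu-jv$.
\end{proof}

A {\it positive pair\/} $(\a,R)$ consists of a complete system
$\a=\a_1\cup\a_2$ of meridians of $H$ and a meridian $R$ of $H'$,
oriented so that all the intersections are positive. Cutting $H'$ along
a disk bounded by $R$ gives a solid torus. Let $\s$ be its meridian
slope on $\Sigma_R$. Every simple closed curve of slope $\s$ in
$\Sigma-R$ forms with $R$ a complete system for $H'$. So, by
Proposition \ref{normal}, a positive pair extends to a positive
diagram. In the same way, two coherent meridians $\a_1$ of $H$ and $R$
of $H'$ extend to a positive pair.

Fix a positive pair, and set
$$p=|R\cap\a_1|,\qquad q=|R\cap\a_2|,\qquad \ell=p+q.$$
Let $x,y$ be the generators of $\pi_1(H)$ dual to $\a_1,\a_2$. The
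homomorphism $\f$ with $\f(x)=q$ and $\f(y)=-p$ vanishes on $R$, so it
is defined on $\Lambda=H_1(\Sigma_R)$. Since $H_1(Y)=0$, the integers
$p,q$ are coprime and we can orient the class $\s$ so that $\f(\s)=1$.
Let $\k:\Lambda\to\Z$ be the intersection number with $\s$, with either
choice of sign. Then $(\k,\f)$ identifies $\Lambda$ with $\Z^2$.

The curves $\a$ cut $R$ into $\ell$ {\it edges\/}, of types
$xx,xy,yx,yy$ according to their initial and terminal points. Assign to
the edges integer {\it heights\/} $h$ which increase by $q$ across
$\a_1$ and decrease by $p$ across $\a_2$. Both steps are congruent to
$q$ mod $\ell$, so the heights are pairwise distinct mod $\ell$. Set
$$N=\max h-\min h-\ell.$$

\begin{proposition}\label{minimal}
Suppose that $Y\ne\S^3$ and that $(\a,R)$ minimizes $\ell$ among the
positive pairs of the splitting. Then $R$ has edges of all four types,
and $\k$ does not vanish on any of $u,v,u+v,u-v$.
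\end{proposition}

\begin{proof}
If $p$ or $q$ equals $1$, the splitting is stabilized and $Y=\S^3$. So
$p,q\ge2$, and the types $xy$ and $yx$ occur. Suppose that $yy$ does
not occur. In the four-holed sphere $\Sigma-\a$, the edges $yx$ join
two holes and the edges $xy$ join the other two. Hence the edges $yx$
are parallel. A curve surrounding them and their two holes meets each
edge $xx$ once, always with the same sign, and meets no other edge.
Replacing $\a_1$ by this curve decreases $\ell$ by $q$, which is
impossible. The same argument applies to $xx$.

Write $\s=iu+jv$. The two curves of Proposition \ref{normal}(2) form
positive pairs with $\a$, and together they meet $\a$ in
$(|i|+|j|)\ell$ points. By minimality, $|i|+|j|\ge2$. If $|i|=|j|=1$,
each of them meets $\a$ in exactly $\ell$ points. Then $\ell$ divides
$\f(\s)=1$, a contradiction. So $\s$ is none of $\pm u,\pm v,\pm u\pm
v$.
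\end{proof}

\begin{proposition}\label{octagon}
If $R$ has edges of all four types, there is a class $m\in\{u,v\}$ such
that $N\ge|\f(m)|$. If moreover $N=|\f(m)|$ and $|\k(m)|=1$, then $Y$
contains a fibred knot of genus one.
\end{proposition}

\begin{proof}
In $\Sigma-\a$ the four types of edges join the four holes in a cycle.
Edges of the same type are parallel, because the other two holes are
joined to each other. So $\Sigma-(\a\cup R)$ consists of rectangles and
two octagons, and each octagon has sides on $R$ of types $xx,xy,yy,yx$,
in this cyclic order. In $\Sigma_R$ the octagons become the two squares
of Proposition \ref{normal}. Let $O$ be an octagon, and let $g_x,g_y$
be its sides of types $xx,yy$. The diagonal of $O$ joining them becomes
a loop of class $\pm m$, with $m\in\{u,v\}$. Closing the diagonal along
$R$ shows that $|\f(m)|=|h(g_y)-h(g_x)|$.

The curves $\a_1,\a_2,R$ form no bigons, so we can choose the
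hyperelliptic involution $\iota$ to map each of them to itself. It
reverses their orientations and exchanges the two sides of $R$. In
particular, $h+h\circ\iota$ is constant. Replacing $O$ by $\iota O$ if
necessary, we can suppose that $h(g_y)\ge h(g_x)$. Let $M$ and $M'$ be
the edges which precede $g_y$ and $g_x$ along $R$. Then
$$N+\ell\ \ge\ h(M)-h(M')=(h(g_y)+p)-(h(g_x)-q)=|\f(m)|+\ell.$$

Suppose that equality holds and that $|\k(m)|=1$. Then $M$ is the
unique highest edge and $M'$ is the unique lowest one, so $\iota M=M'$.
Let $\gamma$ be the following arc. It starts at a point of $M$, follows
$R$ forwards into $O$, crosses $O$ from $g_y$ to $g_x$, and follows $R$
backwards to the image of its starting point under $\iota$. The arcs
$\gamma$ and $\iota\gamma$ follow opposite sides of $R$ and cross
different octagons. So $c=\gamma\cup\iota\gamma$ is a simple closed
curve. It represents $yx^{-1}y^{-1}x$ in $\pi_1(H)$.

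In $\Sigma_R$ the arcs $\gamma$ and $\iota\gamma$ are disjoint loops of
opposite classes $\pm m$. Since $|\k(m)|=1$, some curve of slope $\s$
meets each of them once. Thus $c$ crosses $R$ and this curve
alternately, each twice and with opposite signs, and it represents a
commutator of two free generators in $\pi_1(H')$ too.

The curves $\a_1,\a_2,R,\s$ form a basis of $H_1(\Sigma)$, so $c$ is
null-homologous and bounds a punctured torus $S\subset\Sigma$. Two
elements of a free group of rank two form a basis if their commutator
is conjugate to that of a basis \cite[Theorem 3.9]{MKS}. Hence
$\pi_1(S)$ maps isomorphically to $\pi_1(H)$ and to $\pi_1(H')$. By
\cite[Theorem 10.2]{H1}, both handlebodies are products $S\times I$,
and $c$ is fibred with fibre $S$.
\end{proof}

\section{Main result}

Let $(\a,R)$ be as in Proposition \ref{minimal}. We associate to it a
polygonal path in the plane $\Lambda\otimes\R$, with coordinates
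$(\k,\f)$.

Given an edge $g$ of $R$, consider the arc of $\a-R$ which starts at
the terminal point of $g$. Let $e(g)\in\{(\pm u\pm v)/2\}$ be its
vector in the normal form, and let $Tg$ be the edge which terminates at
the other end of the arc. Denote by $g^+$ and $g^-$ the highest and the
lowest edge. Define $w_0=N\s$ and
$$w_{t+1}=w_t+e(T^tg^-)-e(T^tg^+),\qquad t\ge0,$$
and let $\Pi$ be the path which joins these points of $\Lambda$ by
straight segments. It has the following properties.

\begin{itemize}
\item[(a)] Each non-zero step is one of $\pm u,\pm v,\pm u\pm v$. So it
is primitive and it changes $\k$.
\item[(b)] We have $\f(w_t)=h(T^tg^+)-h(T^tg^-)-\ell$. This follows by
induction, closing up the two arcs of each step along $R$. The heights
are distinct mod $\ell$, so $\f(w_t)\ne0$.
\item[(c)] The sequence $\k(w_t)$ is unbounded. Indeed, $g^+$
terminates on $\a_2$ and $g^-$ terminates on $\a_1$. So every $pq$
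steps translate $w_t$ by the class $\lambda=q\a_1-p\a_2$, which has
$\f(\lambda)=0$ and $\k(\lambda)=\pm1$.
\end{itemize}

We say that $\Pi$ {\it crosses\/} a line at a point if it passes there
from one side of the line to the other. This may happen at a vertex.

\begin{proposition}\label{cross}
If $Y$ is an L-space, then $\Pi$ does not cross any line $\k=k$, with
$k\in\Z$, at a point where $\f>0$.
\end{proposition}

This is the only property of the Floer homology of the diagram that we
need. We postpone its proof to Section 4.

\begin{theorem}\label{main}
An L-space integral homology sphere with a positive Heegaard diagram of
genus two is homeomorphic to $\S^3$ or to the Poincar\'e sphere.
\end{theorem}

\begin{proof}
Suppose that $Y\ne\S^3$, and choose $(\a,R)$ as in Proposition
\ref{minimal}. Call $\f/\k$ the {\it gradient\/} of a vector. The
gradients of $u$ and $v$ are finite Farey neighbours, so they lie in an
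interval $[\nu,\nu+1]$ with $\nu\in\Z$. They are not its two endpoints,
since $\k(u\pm v)\ne0$. Therefore the gradients of $u\pm v$ lie in the
same interval. Changing the sign of $\k$ if necessary, we have
$\nu\ge0$.

We claim that $N\le\nu$. Suppose that $N\ge\nu+1$, and discard the zero
steps of $\Pi$. Consider a step starting at a vertex where
$\f\ge\nu+1$. It reaches an adjacent line $\k=k$ at a point where
$\f\ge0$. If the step changed $\k$ by more than one, its gradient would
not be an integer. That point would then have $\f>0$, and $\Pi$ would
cross the line there, contrary to Proposition \ref{cross}. So the step
changes $\k$ by one and, by (b), it ends at a vertex where $\f\ge1$. By
Proposition \ref{cross} again, the path turns back at this vertex.

If the step increased $\k$, the new vertex also has $\f\ge\nu+1$. If it
decreased $\k$, the following step increases $\k$ and reaches the
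adjacent line at a point where $\f\ge\nu+1$. It must end there, and the
path turns back once more. By induction, the vertices of $\Pi$ lie on
two adjacent lines. This contradicts (c) and proves the claim.

Let $m$ be given by Proposition \ref{octagon}. Then
$$\nu\,|\k(m)|\le|\f(m)|\le N\le\nu .$$
Hence $N=|\f(m)|=\nu$. Moreover $|\k(m)|=1$: this is clear if $\nu>0$,
and if $\nu=0$ it follows because $m$ is primitive. So $Y$ contains a
fibred knot of genus one.

The monodromy of this knot has trace $1$ or $3$, because $H_1(Y)=0$.
Its exterior is therefore that of a trefoil or of the figure-eight
knot, and $Y$ is obtained by $1/n$ surgery on one of these knots. The
only L-spaces which arise in this way are $\S^3$ and the Poincar\'e
sphere \cite[Section 8]{OS2}.
\end{proof}

\noindent{\bf Example.} Take $R=x^2y^3$, so that attaching a 2-handle
to $H$ along $R$ gives a trefoil exterior. Here $N=1$, and the values
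$\f(w_0),\dots,\f(w_6)$ are $1,-4,-3,-2,-1,-6,1$. For the filling which
gives the Poincar\'e sphere, the values of $\k$ are
$0,-4,-3,-2,-1,-5,1$, and all the crossings have $\f<0$. For the
filling which gives $\Sigma(2,3,7)$, the first step ends at $(-6,-4)$
and crosses the line $\k=-1$ at $\f=1/6$.

\medskip

By the remark following Proposition \ref{normal}, Theorem \ref{main}
can be restated as follows.

\begin{corollary}\label{coherent}
Let $H\cup H'$ be a genus two splitting of an L-space homology sphere
$Y$. If some meridian of $H$ is coherent with some meridian of $H'$,
then $Y$ is $\S^3$ or the Poincar\'e sphere.
\end{corollary}

\begin{corollary}
Let $Y$ be an L-space homology sphere obtained from a lens space by any
surgery on a simple knot, or by an integral surgery on a $(1,1)$-knot.
Then $Y$ is $\S^3$ or the Poincar\'e sphere.
\end{corollary}

\begin{proof}
Let $(\a_1,R,z,w)$ be a $(1,1)$-diagram of the knot, in the normal form
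of \cite{CM}. Cutting the torus along $\a_1$ decomposes $R$ into $b+c$
essential arcs and two families of $a$ returning arcs, which surround
$z$ and $w$. Joining $z$ and $w$ by a tube gives a genus two splitting
of $Y$, in which $\a_1$ and $R$ are meridians of opposite sides. A
second meridian $\a_2$ on the side of $\a_1$ is obtained from any arc
joining $z$ to $w$ in the complement of $\a_1$. If the knot is simple,
then $a=0$, and $\a_1$ is coherent with $R$.

Suppose that $a>0$ and that the surgery is integral. The knot Floer
homology has rank $2a+b+c$ \cite{GMM}. This rank is at most $n+2$,
where $n$ is the order of the first homology of the lens space
\cite[Section 4]{R}. So exactly one point of $\a_1\cap R$ has sign
opposite to the others. It is an endpoint of every returning arc. Hence
$a=1$, the essential arcs are all oriented alike, and the two bigons
containing $z$ and $w$ lie on opposite sides of $R$. An arc from $z$ to
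$w$ thus leaves one bigon and enters the other by crossing $R$ in the
same direction, and it can be chosen to cross the essential arcs in
this direction too. Then $\a_2$ is coherent with $R$. In both cases
Corollary \ref{coherent} applies.
\end{proof}

\section{Floer homology in the plane}

This section is devoted to the proof of Proposition \ref{cross}. We
denote also by $\s$ a curve of that slope which completes $(\a,R)$ to a
positive diagram.

\medskip

\noindent{\bf The flat structure.} Fix a large integer $L$. Take a
Euclidean rectangle of height $1$ centred at each point of
$\a\cap(R\cup\s)$, of width $L$ if the point is on $R$ and of width $1$
if it is on $\s$. Glue the rectangles as the diagram prescribes. Since
the diagram is positive and its regions are disks, this makes $\Sigma$
a Riemann surface with a holomorphic 1-form $\omega$, for which the
curves $\a_i$ are horizontal and $R,\s$ are vertical. Let $\eta$ be the
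holomorphic 1-form with $\int_R\eta=0$ and $\int_\s\eta=1$. The forms
$\omega,\eta$ are independent.

The curve $R$ is the core of a flat cylinder of width $L$. As
$L\to\infty$, the surface degenerates to a fixed complex torus
$\Sigma_R$ with the two marked points $R^\pm$. We use the following
standard facts \cite[Chapter III]{F}. The form $\eta$ converges, on
compact subsets of $\Sigma_R-R^\pm$, to a non-zero holomorphic form on
$\Sigma_R$. Inside the cylinder, it decays exponentially with the
distance from the boundary, uniformly in $L$. In particular, for large
$L$ the periods of $\eta$ identify $\C$ with $\Lambda\otimes\R$. We
measure angles in $\C$ by means of the coordinates $(\k,\f)$, so that
the class $\s$ points vertically upwards.

Let $\tilde\Sigma$ be the universal abelian covering of $\Sigma$, and
let $Z,W:\tilde\Sigma\to\C$ be primitives of $\omega,\eta$. For a pair
of points we write
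$$F(s,s')=\big(Z(s)+Z(s'),\,W(s)+W(s')\big)\in\C^2 .$$
By the theorems of Abel and Jacobi, the induced map from
$\Sym^2\Sigma$ to the Jacobian collapses the sphere of canonical
divisors to a point, and is an isomorphism elsewhere. A canonical
divisor has the form $s+\iota s$, and $\iota$ preserves each of the
four cylinders. So the tori $\T_\a=\a_1\times\a_2$ and
$\T_\beta=R\times\s$ contain no canonical divisor, and they lift to
embedded planes in $\C^2$.

Since $H_1(Y)=0$, the intersection numbers of a deck transformation
with $\a_1,\a_2,R,\s$ can be prescribed arbitrarily. For the same
reason, the intersection of any lift of $\T_\a$ with any lift of
$\T_\beta$ projects bijectively onto the set $\T_\a\cap\T_\beta$ of
generators of the Floer complex.

\medskip

\noindent{\bf A family of lines and two points.} Let $n_1,n_2$ be
integer functions on the complement of the lifts of $\a$ which count
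the upward crossings of $\a_1,\a_2$. Normalize $Z$ so that $n_1+n_2$ is
the integral part of $\Im Z$. Let $\tilde\a_1$ be a lift of $\a_1$
separating the values $(0,0)$ and $(1,0)$ of $(n_1,n_2)$. Let
$\tilde\a_2$ be a lift of $\a_2$ separating $(0,-1)$ and $(0,0)$. The
first coordinate of $F$ has imaginary part $1$ on
$\tilde\a_1\times\tilde\a_2$.

For $r\in\R$, identify the complex line
$E_r=\{r+\sqrt{-1}\}\times\C$ with $\C$. It meets
$F(\tilde\a_1\times\tilde\a_2)$ in an embedded periodic line $A_r$,
which depends continuously on $r$. The period of $A_r$ is the
combination of $\a_1$ and $\a_2$ of zero horizontal length. It equals
$L\lambda$ plus a class independent of $L$, so it is not vertical for
large $L$.

The integer $n=n_1(s)+n_1(s')$ is well defined at the generic point
$F(s,s')$ of $E_r$. As this point moves, $s$ and $s'$ cross $\a$
simultaneously and in opposite directions. Thus $n$ changes only when
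one of them crosses $\a_1$ and the other crosses $\a_2$, and $A_r$ is
the frontier between $\{n\le0\}$ and $\{n\ge1\}$.

Choose a base point $z$ in the cylinder of $\s$, off the curves and
independent of $L$, with a lift $\tilde z$ such that
$\Im Z(\tilde z)=1/4$. We can suppose that $n_1(\tilde z)=n_2(\tilde
z)=0$. Say that two lifts of $R$ are {\it on the same level\/} if they
differ by a deck transformation having zero intersection with $R$.
Their difference is then an element of $\Lambda$.

Choose lifts of the edges $g^+$ and $g^-$, on lifts of $R$ on the same
level, with $(n_1,n_2)$ equal to $(1,-1)$ and $(0,0)$ respectively. The
function $qn_1-pn_2-h$ is constant along each lift of $R$. So the
second lift of $R$ minus the first has $\f=h(g^+)-h(g^-)-\ell=N$.
Translating the second lift by a multiple of $\lambda$, we can give
$\k$ any value on this difference. This translates $\Pi$ horizontally,
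so it is enough to prove the proposition for the line $\k=0$ and for an
arbitrary horizontal translate of $\Pi$. We keep the notation $w_t$ for
its vertices.

Let $f^\pm(r)$ be the points which travel along the horizontal lines
$\Im Z=3/4$ through these two lifted edges, parametrized so that
$F(\tilde z,f^\pm(r))\in E_r$. Set
$$P_r=F(\tilde z,f^+(r)),\qquad Q_r=F(\tilde z,f^-(r)).$$
These points never lie on $A_r$, because $z\notin\a$. We have
$n(P_r)=1$ and $n(Q_r)=0$, so $A_r$ separates them. The points $f^\pm$
run just below the curves $\a$. They cross $R$ successively at the
edges $T^tg^\pm$, on two lifts of $R$ whose difference is $w_t$.

We consider only finitely many steps of $\Pi$, and we take $L$ large in
terms of them. When $f^+$ is at bounded distance from its $t$-th
crossing with $R$, the same is true of $f^-$, and $Q_r-P_r$ tends to
$w_t$ as $L\to\infty$. Between two such times, up to a common
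translation, $P_r$ and $Q_r$ follow in the limit two lifts of arcs from
$R^+$ to $R^-$ to the universal covering of $\Sigma_R$. These lifts are
disjoint, since $w_t$ and $w_{t+1}$ are non-zero. The variation of
$\arg(Q_r-P_r)$ therefore does not depend on how they are parametrized.
It is also unchanged by an isotopy of $\Sigma_R$ which straightens the
arcs as in Proposition \ref{normal}. We conclude:

\medskip

$(*)$ {\it Between two such times, the variation of $\arg(Q_r-P_r)$
tends to the variation of the argument along the corresponding part of
$\Pi$.}

\medskip

\noindent{\bf The Floer complex.} Fix $t$ with $\k(w_t)\ne0$. Let
$\tilde R$ be the lift of $R$ which $f^+$ crosses at step $t$. Let
$\tilde\s$ be a lift of $\s$ in the same component as $\tilde z$ of the
complement of the lifts of $R$. The first coordinate of $F$ has a
constant real part $r$ on $\tilde R\times\tilde\s$. For this value of
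$r$, the points $f^\pm(r)$ are at bounded distance from their $t$-th
crossings. The plane $F(\tilde R\times\tilde\s)$ meets $E_r$ in an
embedded periodic line $B$, with vertical period.

The function $W$ is almost constant near $\tilde R$. So, up to a common
translation and an error tending to zero, $B$ is a lift of $\s$ to the
universal covering of $\Sigma_R$, while $P_r$ and $Q_r$ are two lifts
of $z$ which differ by $w_t$. Since $\k(w_t)\ne0$, we can choose
$\tilde\s$ so that $B$ separates $P_r$ from $Q_r$. Then an isotopy of
bounded displacement, fixing these two points, takes $B$ to a vertical
straight line.

Along $B$, the sum of the values of $qn_1-pn_2$ at $s\in\tilde R$ and
at $s'\in\tilde\s$ is $\ell n$. The first value is bounded, and the
second tends to $+\infty$ at the upper end of $B$, because $\f(\s)=1$.
So the upper end of $B$ is on the same side of $A_r$ as $P_r$. In other
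words, $P_r$ lies above $A_r$ and $Q_r$ lies below it.

\begin{proposition}\label{once}
If $Y$ is an L-space, $A_r$ can be made to meet $B$ exactly once by a
compactly supported isotopy of $E_r-\{P_r,Q_r\}$.
\end{proposition}

\begin{proof}
The generators of the Floer complex are the points of $A_r\cap B$, and
their signs as intersections of $\T_\a,\T_\beta$ agree with their signs
in $E_r$, up to a global sign. Call two generators {\it equivalent\/}
if the loop formed by the arcs which join them on $A_r$ and on $B$ is
null-homotopic in $E_r-\{P_r,Q_r\}$.

Consider a holomorphic Whitney disk for the product complex structure
on $\Sym^2\Sigma$, with multiplicity zero at $z$. Lift its image to
$\C^2$, with boundary on the two chosen planes. Its first coordinate
$\zeta$ has imaginary part $1$ on one boundary arc and real part $r$ on
the other. So $(\zeta-r-\sqrt{-1})^2$ is real on the whole boundary,
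hence constant, hence zero. The disk therefore lies in $E_r$.

The points $f^\pm(r)$ lie over the cylinder of $R$ and $\iota z$ does
not, so the divisors which define $P_r$ and $Q_r$ are not canonical.
They are thus the only divisors mapped to these points, and they
contain $z$. By positivity of intersections, the disk misses $P_r$ and
$Q_r$. So its endpoints are equivalent.

Now compute the differential with a generic path of almost complex
structures sufficiently close to the product one \cite{OS1}. There are
finitely many classes of disks with multiplicity zero at $z$. By Gromov
compactness, each class which contributes has a broken representative
for the product structure. No bubbling occurs, since bubbles have
positive multiplicity at $z$. Hence the complex splits as a direct sum
over the equivalence classes. Its homology has rank one, so exactly one
class has non-zero Euler characteristic.

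Removing a bigon between $A_r$ and $B$ which contains neither $P_r$ nor
$Q_r$ deletes two equivalent points of opposite signs. When no such
bigon remains, distinct intersection points are inequivalent, by the
bigon criterion \cite[Section 1.2]{FM}. So exactly one point remains.
\end{proof}

\noindent{\it Proof of Proposition \ref{cross}.} Let $A$ be a properly
embedded line at bounded distance from a non-vertical straight line,
with a point $P$ above it and a point $Q$ below it. We single out a
determination $\theta(A,P,Q)$ of $\arg(Q-P)$. Move $P$ and $Q$, each
within its own side of $A$, until $P$ is far above $A$ and $Q$ is far
below it on the same vertical line. Require that the final value of the
argument be $-\pi/2$. Both sides of $A$ are simply connected, so
$\theta$ is well defined. It varies continuously under isotopies of
bounded displacement, and along the family $(A_r,P_r,Q_r)$.

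Suppose that a vertical straight line separates $P$ from $Q$ and
crosses $A$ exactly once. Then $P$ can be moved far up, and $Q$ far
down, without crossing either line. During this motion $Q-P$ is never
vertical, and at the end its argument is within $\pi/2$ of $-\pi/2$.
Hence
$$-3\pi/2<\theta(A,P,Q)<\pi/2 .$$
By Proposition \ref{once}, this inequality holds for $(A_r,P_r,Q_r)$ at
the time $r$ associated to each vertex $w_t$ with $\k(w_t)\ne0$.

Suppose now that $\Pi$ crosses the line $\k=0$ at a point where $\f>0$.
Let $w_t$ and $w_{t'}$ be the nearest vertices before and after this
point which are not on the line. Between them, $\Pi$ crosses the upward
vertical ray exactly once. By $(*)$, for large $L$ the values of
$\theta$ at the two corresponding times are separated by a number
congruent to $\pi/2$ mod $2\pi$. So they cannot both lie in
$(-3\pi/2,\pi/2)$, a contradiction. \hfill$\square$

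\end{document}
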